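\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gram}{Gram}

\begin{document}

\title{Uniqueness in the inverse Steklov problem\\ for balls with spherical cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inverse Steklov problem for balls in $\R^n$, $n\ge3$, with finitely many spherical cavities, the competitors being all smooth bounded domains. The Steklov spectrum detects that the boundary consists of round spheres, and it gives their number and their radii. Every hollow sphere, concentric or not, is determined up to congruence. For any number of cavities, we prove uniqueness when the cavities are small and in general position, and uniqueness up to finitely many possibilities for almost every configuration.
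\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The inverse Steklov problem}

Unless otherwise stated, $n\ge3$ and a \emph{domain} is a bounded connected open subset of $\R^n$ with smooth boundary. The Dirichlet-to-Neumann (DN) map of a domain $\Omega$ is defined by $\Lambda_\Omega\psi=\partial_\nu u|_{\partial\Omega}$, where $\nu$ is the outer unit normal and
\[
\Delta u=0\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\partial\Omega .
\]
It is a nonnegative self-adjoint pseudodifferential operator with principal symbol $|\xi|$. Its eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$, repeated according to multiplicity, form the \emph{Steklov spectrum} of $\Omega$ (see the survey \cite{GP}). In the Calder\'on problem the whole DN map is known. Here we keep only its eigenvalues, and we ask:
\begin{center}
\emph{if $\Omega$ and $\tilde\Omega$ have the same Steklov spectrum, are they congruent?}
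\end{center}
The analogous question has a negative answer for Riemannian manifolds \cite{GHW}, and even for strictly convex plane domains \cite{HST}. One therefore looks for the shapes that can be heard.

Some positive results compare two members of a symmetric class. Daud\'e, Kamran and Nicoleau \cite{DKN} recover a warped product metric on a ball from its Steklov spectrum. Gendron \cite{Gen} treats the hollow sphere $[0,1]\times\Sp^{n-1}$ with a metric $f(x)(dx^2+g_\Sp)$, and recovers $f$ up to reflection under a bound on $f'/f$ at the two ends. In both works the competitor is assumed to be a warped product with the same cross-section.

Results that assume nothing about the competitor are rarer. Let us say that $\Omega$ is \emph{spectrally determined} if every domain with the same Steklov spectrum is congruent to it. This is known for:
\begin{itemize}
\item[a)] the disc \cite{GPPS} and the concentric annulus (Jin and Wang \cite{JW}), in the plane;
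\item[b)] the ball in $\R^n$ (Speciel \cite{Spe}, after Polterovich and Sher \cite{PS}, who treated competitors with connected boundary in $\R^3$);
\item[c)] the concentric hollow sphere in $\R^3$ (Wang and Yun \cite{WY}).
\end{itemize}
The main difficulty with a disconnected boundary is that the local spectral invariants are sums over the components. For manifolds of dimension at least three, even the areas of the individual components are not audible in general \cite{GPPS}. The proof of b) for $n\ge4$ uses that the mean curvature takes a single value on the whole boundary, and this fails as soon as there is a cavity. The proof of c) rests on noncommutative residues computed in dimension three. A second difficulty is that no local invariant sees the positions of the cavities.

\subsection{The main results}

A \emph{perforated ball} with $m$ cavities is a domain
\[
\Omega=B(x_0,r_0)\setminus\bigcup_{i=1}^m\overline{B}(x_i,r_i),
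\]
where the closed balls $\overline B(x_i,r_i)$ are pairwise disjoint and contained in $B(x_0,r_0)$. Its boundary components are the spheres $\Gamma_i=\partial B(x_i,r_i)$, $0\le i\le m$. When $m=1$ we call it a \emph{hollow sphere}.

\begin{theorem}\label{thmA}
Let $n\ge3$ and let $\Omega\subset\R^n$ be any perforated ball. Every domain with the same Steklov spectrum as $\Omega$ is a perforated ball with the same number of cavities and, up to order, the same radii.
\end{theorem}

\begin{theorem}\label{thmB}
In every dimension $n\ge3$, every hollow sphere, concentric or not, is spectrally determined.
\end{theorem}

To treat several cavities, we normalise $x_0=0$ and $r_0=1$. Let $X_m\subset(\R^n)^m\times(0,\infty)^m$ be the open set of admissible centres and radii $(x,r)$, and let $\Omega(x,r)$ be the corresponding perforated ball. Nonzero points $x_1,\dots,x_m$ of the open unit ball are \emph{in general position} if
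\begin{itemize}
\item the numbers $|x_i||x_j|$, $1\le i\le j\le m$, are pairwise distinct;
\item no two of the $x_i$ are parallel or orthogonal;
\item the $x_i$ span a space of dimension $\min(m,n)$.
\end{itemize}
These conditions define an open set of full measure.

\begin{theorem}\label{thmC}
Let $n\ge3$ and $m\ge1$.
\begin{enumerate}
\item Let $\mathcal K$ be a compact set of pairs $(x,\rho)$, with $x$ in general position and $\rho\in(0,\infty)^m$. There is $\varepsilon_0>0$ such that $\Omega(x,\varepsilon\rho)$ is spectrally determined for all $(x,\rho)\in\mathcal K$ and $0<\varepsilon<\varepsilon_0$.
\item For almost every $(x,r)\in X_m$, the domains with the same Steklov spectrum as $\Omega(x,r)$ form finitely many congruence classes.
\end{enumerate}
\end{theorem}

For $m\ge n$, the domains in the first part have no symmetry. So in every dimension $n\ge 3$ there are spectrally determined domains with trivial isometry group and arbitrarily many boundary components. We do not know whether \emph{every} perforated ball with $m\ge2$ is spectrally determined.

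\begin{remark}
The case $m=0$ of Theorem \ref{thmA} is Speciel's theorem. For $n=3$, the roundness of the components also follows from the formula of \cite{WY} for the residue of $\Lambda_\Omega^2$. Theorem \ref{thmB} could be deduced from Theorem \ref{thmA} by the monotonicity of $\lambda_1$ with respect to the eccentricity, proved by Diao and Zhang \cite{DZ} after Ftouhi \cite{Fto}. We use a trace formula instead, since we need it for $m\ge2$ as well. To our knowledge, Theorems \ref{thmA} (with $m\ge1$) and \ref{thmB} are new for $n\ge4$, even for concentric hollow spheres, and Theorem \ref{thmC} (with $m\ge2$) is new in every dimension.
\end{remark}

The proofs have four steps.

\medskip
\noindent\emph{Step 1.} Let $\tilde\Omega$ be isospectral to a perforated ball. The geodesic flow of each component $\Sigma_\alpha$ of $\partial\tilde\Omega$ is periodic, with some period $2\pi R_\alpha$. When some radii are commensurable, the spectrum does not directly match the $\Sigma_\alpha$ with the $\Gamma_i$. We avoid any matching by adding up the leading singularities of the wave trace with positive arithmetic weights. This gives
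\[
\sum_\alpha\frac{|\Sigma_\alpha|}{R_\alpha^2}\ \ge\ \sum_i\frac{|\Gamma_i|}{r_i^2}.
\]

\noindent\emph{Step 2.} Suitably normalised, the contribution of $\Sigma_\alpha$ to the third heat invariant is at least $|\Sigma_\alpha|/R_\alpha^2$, with equality only for a round sphere. This uses the structure theory of manifolds with closed geodesics and a sharp inequality for the mean curvature. Theorem \ref{thmA} follows.

\medskip
\noindent\emph{Step 3.} We compute a regularised trace of the DN map of a hollow sphere by separation of variables. It increases with the eccentricity, which proves Theorem \ref{thmB}. For $m\ge2$, the same trace keeps the boundary spheres of a competitor apart.

\medskip
\noindent\emph{Step 4.} Small cavities split each eigenvalue of the ball into a cluster. At first order the clusters give the norms $|x_i|$ and the scalar products $x_i\cdot x_j$ up to sign. The second order gives the signs. The finiteness statement then follows from analyticity and Sard's theorem.

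\section{Reduction to periodic geodesic flows}

We set $d=n-1$ and $\Sp=\Sp^{d}$. Let $\mathcal H_k$ be the space of homogeneous harmonic polynomials of degree $k$, with the scalar product of $L^2(\Sp)$, and let $N_k=\dim\mathcal H_k$. Recall that
\begin{equation}\label{gen}
\sum_{k\ge0}N_kz^k=\frac{1+z}{(1-z)^d}.
\end{equation}

\subsection{The decoupled operator}

Let $\Omega$ be a perforated ball. Let $\Lambda_0^\circ$ be the DN map of $B(x_0,r_0)$. For $i\ge1$, let $\Lambda_i^\circ$ be the DN map of the exterior of $B(x_i,r_i)$, with decay at infinity. On spherical harmonics of degree $k$, these operators act by $k/r_0$ and $(k+n-2)/r_i$ respectively. We put $\Lambda^\circ=\bigoplus_i\Lambda_i^\circ$. By elliptic regularity, $\Lambda_\Omega-\Lambda^\circ$ is smoothing, hence of trace class.

We shall use Duhamel's formula. If $A$ and $B$ are nonnegative self-adjoint operators, $A-B$ is of trace class and $\Re z\ge0$, then
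\begin{equation}\label{duh}
e^{-zB}-e^{-zA}=z\int_0^1e^{-uzA}(A-B)e^{-(1-u)zB}\,du .
\end{equation}
In particular, the trace norm of the left-hand side is at most $|z|\,\|A-B\|_1$.

\begin{lemma}\label{model}
The Steklov eigenvalues of $\Omega$ satisfy
\begin{equation}\label{prod}
\lim_{j\to\infty}\ \prod_{i=0}^m\big(e^{2\pi\ii r_i\lambda_j}-1\big)=0
\end{equation}
and, for every $t>0$,
\begin{equation}\label{Q}
Q(t):=\lim_{s\to0^+}\frac{s^d}{2}\sum_je^{(2\pi\ii t-s)\lambda_j}=\sum_{i:\ t\in r_i\Z}r_i^d .
\end{equation}
\end{lemma}

\begin{proof}
We have $\prod_i(e^{2\pi\ii r_i\Lambda^\circ}-I)=0$, because the $i$-th factor vanishes on $L^2(\Gamma_i)$. By \eqref{duh}, the same product for $\Lambda_\Omega$ is compact, which gives \eqref{prod}. By \eqref{duh} again, we may compute $Q$ with the eigenvalues of $\Lambda^\circ$. Then \eqref{Q} follows from \eqref{gen} with $z=e^{(2\pi\ii t-s)/r_i}$.
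\end{proof}

\subsection{Link between the radii and the periods}

Let $\tilde\Omega$ be a domain with the same Steklov spectrum as $\Omega$. We denote by $\Sigma_\alpha$ the components of $\partial\tilde\Omega$, by $v_\alpha=|\Sigma_\alpha|/|\Sp|$ their normalised areas, and by $\Phi_t$ the geodesic flow on $S^*\partial\tilde\Omega$.

\begin{proposition}\label{periods}
On each $S^*\Sigma_\alpha$ the flow $\Phi_t$ is periodic. If $2\pi R_\alpha$ is the least positive time at which it is the identity, then
\[
\sum_\alpha\frac{v_\alpha}{R_\alpha^2}\ \ge\ \sum_{i=0}^mr_i^{d-2}.
\]
\end{proposition}

We need two lemmas. The first extends to several radii an argument used for the ball in \cite{Spe}, which goes back to \cite{Zel,PS}. We write $\Psi^0$ for the classical pseudodifferential operators of order zero. Such an operator is compact if and only if its principal symbol vanishes.

\begin{lemma}\label{closed}
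The flow $\Phi_t$ is periodic on each $S^*\Sigma_\alpha$.
\end{lemma}

\begin{proof}
Put $U(t)=e^{\ii t\Lambda_{\tilde\Omega}}$. By \eqref{prod}, the operator
\[
\prod_i\big(U(2\pi r_i)-I\big)=\pm I+\sum_{J\neq\emptyset}\pm U(t_J),\qquad t_J=2\pi\sum_{i\in J}r_i>0,
\]
is compact. Suppose that the orbit of $\xi\in S^*\partial\tilde\Omega$ is not closed. Choose $B\in\Psi^0$ whose principal symbol is nonzero at $\xi$ and has a support disjoint from its images under all the $\Phi_{\pm t_J}$. By Egorov's theorem, each $B^*U(t_J)B$ is compact. Then $B^*B$ is compact, a contradiction. So all the geodesics of $\Sigma_\alpha$ are closed. By Wadsley's theorem \cite{Wad}, they have a common period.
\end{proof}

\begin{lemma}\label{wave}
For every $t>0$, we have $Q(t)\le\sum_{\alpha:\ t\in R_\alpha\Z}v_\alpha$.
\end{lemma}

\begin{proof}
Let $P_\alpha$ be the diagonal block of $\Lambda_{\tilde\Omega}$ on $\Sigma_\alpha$. The other blocks are smoothing, so \eqref{duh} gives
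\[
Q(t)=\lim_{s\to0^+}\frac{s^d}2\sum_\alpha\Tr e^{(2\pi\ii t-s)P_\alpha}.
\]
By Weyl's law, $\frac12s^d\Tr e^{-sP_\alpha}\to v_\alpha$. It is thus enough to show that a component with $t\notin R_\alpha\Z$ contributes zero.

Fix such a component, and put $P=P_\alpha$ and $U=e^{2\pi\ii tP}$. The map $\Phi_{2\pi t}$ is a nontrivial element of a circle acting on the connected manifold $S^*\Sigma_\alpha$. Its fixed set $F$ therefore has positive codimension. The functionals $\ell_s(A)=s^d\Tr(e^{-sP}UA)$, $0<s<1$, are uniformly bounded, and they tend to zero on compact operators. We must prove that $\ell_s(I)\to0$.

For $B,C\in\Psi^0$, with principal symbols $b$ and $c$, we have
\[
\ell_s\big((U^{-1}BU-B)C\big)=s^d\Tr\big(U[C,B]e^{-sP}\big)+s^d\Tr\big(UC[e^{-sP},B]\big).
\]
The first term tends to zero because $[C,B]$ is compact. So does the second, because
\[
\|[e^{-sP},B]\|_1\le s\,\|[P,B]\|\,\Tr e^{-sP/2}.
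\]
By Egorov's theorem, $\ell_s(A)\to0$ when the principal symbol of $A$ is $(b\circ\Phi_{-2\pi t}-b)c$. By a partition of unity, the same holds whenever that symbol vanishes near $F$. Now take $A\in\Psi^0$ with principal symbol $a$ equal to $1$ near $F$. The Cauchy--Schwarz inequality and the local Weyl law give
\[
\limsup_{s\to0}|\ell_s(I)|^2=\limsup_{s\to0}|\ell_s(A)|^2\le C\lim_{s\to0}s^d\Tr(e^{-sP}A^*A)=C'\int_{S^*\Sigma_\alpha}|a|^2 .
\]
The last integral can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periods}]
Sort the numbers $r_i$ and $R_\alpha$ into classes, two numbers being in the same class if their ratio is rational. Fix a class $\mathcal C$, and let $L>0$ be an integer multiple of all its members. For each integer $q\ge1$, Lemmas \ref{model} and \ref{wave} with $t=L/q$ give
\[
\sum_{i:\ r_i\in\mathcal C,\ q\mid L/r_i}r_i^d\ \le\sum_{\alpha:\ R_\alpha\in\mathcal C,\ q\mid L/R_\alpha}v_\alpha .
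\]
Jordan's totient $J_2(q)=q^2\prod_{p\mid q}(1-p^{-2})$, where $p$ runs over primes, is positive and satisfies $\sum_{q\mid N}J_2(q)=N^2$. Multiplying by $J_2(q)$ and summing over $q$, we get
\[
\sum_{i:\ r_i\in\mathcal C}r_i^d\,\frac{L^2}{r_i^2}\ \le\sum_{\alpha:\ R_\alpha\in\mathcal C}v_\alpha\frac{L^2}{R_\alpha^2}.
\]
It remains to divide by $L^2$ and to sum over the classes.
\end{proof}

\section{A characterisation by the third heat invariant}

Let $\Sigma\subset\R^n$ be a closed hypersurface with principal curvatures $\kappa_1,\dots,\kappa_d$. Put $H_1=\frac1d\sum_i\kappa_i$ and $H_2=\frac1{d(d-1)}\sum_{i\ne j}\kappa_i\kappa_j$. Then $H_1^2-H_2\ge0$, and this function vanishes identically only if every component is a round sphere. We define
\[
\mathcal E(\Sigma)=\frac1{|\Sp|}\int_\Sigma\Big(H_1^2+\beta_n(H_1^2-H_2)\Big),\qquad
\beta_n=\frac{4(n^2-3n-1)}{(n+1)(3n^2-13n+16)}.
\]
We have $\beta_3=-\frac14$, and $\beta_n>0$ for $n\ge4$. A sphere of radius $r$ has $\mathcal E=r^{d-2}$. The following result is due to Polterovich and Sher \cite{PS}. We write it in the form used in \cite{Spe}.

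\begin{theorem}\label{heat}
For every domain $\Omega$, the coefficient of $s^{2-d}$ in the expansion of $\Tr e^{-s\Lambda_\Omega}$ as $s\to0^+$ is $\frac1{12}(3n^2-13n+16)\,\mathcal E(\partial\Omega)$. In particular, the Steklov spectrum determines $\mathcal E(\partial\Omega)$.
\end{theorem}

The main result of this section is the following inequality.

\begin{proposition}\label{energy}
Let $\Sigma\subset\R^n$ be a closed connected embedded hypersurface whose geodesic flow is the identity at time $2\pi R>0$. Put $v=|\Sigma|/|\Sp|$. Then $\mathcal E(\Sigma)\ge v/R^2$, and equality implies that $\Sigma$ is a round sphere.
\end{proposition}

Let us recall the results that enter its proof.

\begin{theorem}\label{besse}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, all of whose geodesics are closed.
\begin{itemize}
\item[a)] The group $\pi_1(M)$ is finite, and the universal cover of $M$ has the integral cohomology ring of a compact rank one symmetric space (the Bott--Samelson theorem, in the form proved in \cite{FLS}).
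\item[b)] If $M$ is homeomorphic to $\Sp^d$, all its geodesics have the same least period $T$ (Gromoll and Grove \cite{GG} for $d=2$, Dittmer \cite{Dit} for $d=3$, Radeschi and Wilking \cite{RW} for $d\ge4$).
\item[c)] In the situation of b), the volume of $M$ is $(T/2\pi)^d|\Sp^d|$ (Weinstein \cite{Wei}, Yang \cite{Yan}).
\item[d)] If moreover the cut locus of every point is a single point, then $M$ is a round sphere (the Blaschke conjecture for spheres, see \cite[Appendix D]{Bes} and \cite{Yan}).
\end{itemize}
\end{theorem}

\begin{theorem}\label{MS}
For $d\ge3$, every closed hypersurface $\Sigma\subset\R^{d+1}$ satisfies
\[
\int_\Sigma H_1^2\ \ge\ |\Sp^d|^{2/d}\,|\Sigma|^{(d-2)/d}.
\]
\end{theorem}

Theorem \ref{MS} is the sharp $L^2$ Michael--Simon inequality applied to a constant function. See Case and Mengesha \cite[Corollary 1.7]{CM}, who note that in small codimension it follows from work of Han and Xu.

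\begin{lemma}\label{volume}
Under the hypotheses of Proposition \ref{energy}, the universal cover $M$ of $\Sigma$ is homeomorphic to $\Sp^d$, and $v\le R^d$.
\end{lemma}

\begin{proof}
By Theorem \ref{besse} a), $M$ is closed and $H^*(M;\Z)=\Z[\xi]/(\xi^{p+1})$ for some $p\ge1$. Suppose that $p\ge2$, so that $\xi$ has even degree $e<d$. A nontrivial deck transformation has no fixed point and sends $\xi$ to $\pm\xi$. Its Lefschetz number $\sum_{j=0}^p(\pm1)^j$ vanishes, so the sign is negative and $p$ is odd. Then it reverses the orientation, which is impossible since $\Sigma$ is orientable. Hence $M=\Sigma$.

Now $\Sigma$ cuts $\R^n\cup\{\infty\}$ into two compact manifolds $D_1$ and $D_2$. By the Mayer--Vietoris sequence, $H^e(D_1)\oplus H^e(D_2)\simeq H^e(\Sigma)=\Z$. So $\xi$ extends to one of the $D_j$, and $\xi^p$ vanishes on its boundary $\Sigma$. This contradiction shows that $p=1$. Thus $M$ is a homotopy sphere, and it is homeomorphic to $\Sp^d$.

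Let $T$ be the common least period of the geodesics of $M$. The time $2\pi R$ map of the flow on $S^*M$ covers the identity of $S^*\Sigma$, so it is induced by a deck transformation $g$. In other words, $\gamma(2\pi R)=g\gamma(0)$ for every unit speed geodesic $\gamma$ of $M$. If $g$ is the identity, then $T\le2\pi R$, and Theorem \ref{besse} c) gives $|\Sigma|\le|M|\le R^d|\Sp|$.

It remains to exclude $g\ne\mathrm{id}$. Reversing $\gamma$ shows that $g^2=\mathrm{id}$. Hence $2\pi R\in T/2+T\Z$, and $\gamma(T/2)=g\gamma(0)$ for every $\gamma$. Let $\delta>0$ be the minimum of $\mathrm{dist}(y,gy)$ on $M$. At a point where it is attained, a minimising segment from $y$ to $gy$ extends to a geodesic with $\gamma(t+\delta)=g\gamma(t)$. So $2\delta$ is a period, and $\delta\ge T/2$. It follows that every geodesic segment of length $T/2$ is minimising, and that the cut locus of each $y$ is $\{gy\}$. By Theorem \ref{besse} d), $\Sigma$ has constant positive curvature. Its Gauss map is then a covering of $\Sp^d$, so $\Sigma$ is simply connected. This contradicts $g\neq\mathrm{id}$.
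\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
We distinguish two cases.
\begin{itemize}
\item If $n=3$, then $\Sigma$ is a topological sphere by Lemma \ref{volume}. The Gauss--Bonnet formula gives
\[
\mathcal E(\Sigma)=1+\frac3{16\pi}\int_\Sigma(H_1^2-H_2).
\]
\item If $n\ge4$, then $\beta_n>0$, and Theorem \ref{MS} gives
\[
\mathcal E(\Sigma)\ge v^{1-2/d}+\frac{\beta_n}{|\Sp|}\int_\Sigma(H_1^2-H_2).
\]
\end{itemize}
In both cases $\mathcal E(\Sigma)\ge v^{1-2/d}$, with equality only for a round sphere. Finally, $v^{1-2/d}\ge v/R^2$ by Lemma \ref{volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Theorem \ref{heat} and Propositions \ref{energy} and \ref{periods} give
\[
\sum_ir_i^{d-2}=\mathcal E(\partial\Omega)=\sum_\alpha\mathcal E(\Sigma_\alpha)\ge\sum_\alpha\frac{v_\alpha}{R_\alpha^2}\ge\sum_ir_i^{d-2}.
\]
So every $\Sigma_\alpha$ is a round sphere. Being bounded and connected, $\tilde\Omega$ is a perforated ball, and \eqref{Q} holds for its radii too. But $Q$ determines the radii. Indeed, the smallest one is the least $t>0$ with $Q(t)\ne0$, and it occurs $Q(t)/t^d$ times. We subtract its contribution from $Q$ and repeat. The largest radius is that of the outer sphere.
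\end{proof}

\section{A trace formula and the hollow sphere}

For a perforated ball $\Omega$, we define
\[
\Theta(\Omega)=\Tr(\Lambda_\Omega-\Lambda^\circ)=\lim_{s\to0^+}\frac1s\Tr\big(e^{-s\Lambda^\circ}-e^{-s\Lambda_\Omega}\big).
\]
The second equality comes from \eqref{duh}. The spectrum of $\Lambda^\circ$ depends only on the radii, so $\Theta$ is determined by the Steklov spectrum.

To two disjoint spheres with radii $r,r'$ and centres at distance $\delta$, we associate the number $L>0$ given by
\begin{equation}\label{L}
\cosh L=\frac{|r^2+r'^2-\delta^2|}{2rr'} .
\end{equation}
We write $L_{ij}$ for this number when the spheres are $\Gamma_i$ and $\Gamma_j$. We also put
\[
c(L)=\sum_{k\ge0}N_k\,\mu_k\big(\coth(\mu_kL)-1\big),\qquad\mu_k=k+\frac{n-2}2 .
\]
This function is positive and strictly decreasing. It tends to $+\infty$ as $L\to0$, and it is $O(e^{-(n-2)L})$ as $L\to\infty$.

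\begin{proposition}\label{theta}
Let $\Omega$ be a perforated ball.
\begin{itemize}
\item[a)] If $m=1$ and the radii are fixed, $\Theta(\Omega)$ is a strictly increasing function of $|x_1-x_0|$.
\item[b)] For all $i\ne j$ in $\{0,\dots,m\}$, we have $\Theta(\Omega)\ge c(L_{ij})/r_i$.
\item[c)] If $r\to0$ and $x$ converges to $m$ distinct points of the open unit ball, then $\Theta(\Omega(x,r))$ stays bounded.
\end{itemize}
\end{proposition}

Theorem \ref{thmB} is an immediate consequence of Theorem \ref{thmA} and part a).

To prove the proposition, consider two disjoint spheres $\Gamma,\Gamma'$ as in \eqref{L}. For a function $\psi$ on $\Gamma$, let $u$ be harmonic in the region bounded by both spheres, equal to $\psi$ on $\Gamma$ and to $0$ on $\Gamma'$. Set $\Lambda_{\Gamma,\Gamma'}\psi=\partial_\nu u|_\Gamma$. Let $\Lambda_\Gamma$ be the DN map of the side of $\Gamma$ that contains $\Gamma'$. In unbounded regions, $u$ is required to vanish at infinity.

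\begin{lemma}\label{pair}
We have
\[
\Tr(\Lambda_{\Gamma,\Gamma'}-\Lambda_\Gamma)=c(L)\left(\frac1{r^2}+\frac{\delta^2}{(rr'\sinh L)^2}\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $\delta>0$. We use bispherical coordinates $(t,\omega)\in\R\times\Sp$, as is done for the Steklov--Dirichlet problem in \cite{HLL}. The Euclidean metric becomes
\[
h^2(dt^2+g_\Sp),\qquad h=\frac a{\cosh t-\omega_1}.
\]
A level set of $t$ is a sphere of radius $a/|\sinh t|$, centred on the axis at the abscissa $a\coth t$. We may arrange that $\Gamma=\{t=t_0\}$ and $\Gamma'=\{t=t_1\}$. Then $|t_1-t_0|=L$ and $a=rr'\sinh L/\delta$.

Let $A$ be the operator on $\Sp$ equal to $\mu_k$ on spherical harmonics of degree $k$. A function $u$ is harmonic if and only if $w=h^{(n-2)/2}u$ solves $\partial_t^2w=A^2w$. For this equation, the DN map at $t_0$ is $A\coth(LA)$ when $w=0$ at $t_1$, and it is $A$ on the half-cylinder. The terms that contain the derivative of $h$ are the same in the two problems. Hence
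\[
\Lambda_{\Gamma,\Gamma'}-\Lambda_\Gamma=h^{-n/2}\,A\big(\coth(LA)-1\big)\,h^{(n-2)/2},\qquad h=h(t_0,\cdot).
\]
The kernel of $A(\coth(LA)-1)$ is constant on the diagonal. So the trace is $c(L)$ times the mean of $1/h$ on $\Sp$. This mean is $\cosh t_0/a=(r^{-2}+a^{-2})^{1/2}$. For $\delta=0$, the same computation applies in polar coordinates, with $h=e^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Let $P_i$ be the diagonal block of $\Lambda_\Omega$ on $\Gamma_i$, so that $\Theta=\sum_i\Tr(P_i-\Lambda_i^\circ)$. If $m=1$, both terms are given by Lemma \ref{pair}. By \eqref{L}, $L$ strictly decreases when $\delta=|x_1-x_0|$ increases. This proves a).

In general, $\langle P_i\psi,\psi\rangle$ is the least Dirichlet energy of a function equal to $\psi$ on $\Gamma_i$ and to $0$ on the other components. Extension by zero gives $P_i\ge\Lambda_{\Gamma_i,\Gamma_j}\ge\Lambda_i^\circ$, and b) follows.

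In the same way, $P_i\le\Lambda_{\Gamma_i,\Gamma'}$ for any sphere $\Gamma'\subset\Omega$ that separates $\Gamma_i$ from the other components. In the situation of c), we can take $\Gamma'$ concentric with $\Gamma_i$ and of fixed radius. Then $\Tr(P_i-\Lambda_i^\circ)$ is $O(1)$ for $i=0$, and $O(r_i^{n-3})$ for $i\ge1$.
\end{proof}

\section{Uniqueness results for several cavities}

\subsection{Reduction to a matrix equation}

Asymptotics of Steklov eigenvalues in a domain with a small hole are classical, see for instance \cite{Naz}. We need estimates that are uniform in the centres, and we need the interaction between two cavities. We obtain both from the usual multipole expansion.

The reproducing kernel of $\mathcal H_l$ is
\[
Z_l(y,y')=(|y||y'|)^l\,z_l(\cos\theta),
\]
where $\theta$ is the angle between $y$ and $y'$. Here $z_l$ is a multiple of a Gegenbauer polynomial, and $|z_l|\le z_l(1)=N_l/|\Sp|$ on $[-1,1]$. The fundamental solution $E$ of $-\Delta$ and the Dirichlet Green function $G$ of the unit ball satisfy
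\begin{equation}\label{EG}
E(y,y')=\sum_l\frac{Z_l(y,y')}{(2l+n-2)|y|^{2l+n-2}}\quad(|y'|<|y|),\qquad G=E-\sum_l\frac{Z_l}{2l+n-2}.
\end{equation}
For $k\ge1$ and $|\sigma-k|<1$, we put
\[
G_k^\sigma=G+\sum_{l\ne k}\frac{Z_l}{l-\sigma},\qquad G_k=G_k^k .
\]

We consider $\Omega(x,\varepsilon\rho)$, with $\rho$ in a compact subset of $(0,\infty)^m$, and we set
\[
\eta=\varepsilon^{n-1},\qquad w_i=|\Sp|\,\rho_i^{n-1}.
\]
Let $\delta(x)$ be the smallest of the numbers $1-|x_i|$ and $|x_i-x_j|$, $i\ne j$. For $p=1,2$, we introduce the spectral invariants
\[
s_{k,p}=\sum_{j:\ |\lambda_j-k|<1/2}(k-\lambda_j)^p .
\]
When there is a single cavity, $s_{k,1}$ depends only on $|x_1|$ and $r_1$, and we denote it by $\varphi_k(|x_1|,r_1)$.

\begin{proposition}\label{exp}
Fix $k\ge1$. If $\varepsilon$ and $\varepsilon/\delta(x)$ are small enough, then, uniformly in $x$ and $\rho$,
\begin{align}
\eta^{-1}s_{k,1}&=k\,z_k(1)\sum_iw_i|x_i|^{2k}+O(\varepsilon),\label{s1}\\
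\eta^{-2}s_{k,2}&=k^2\sum_{i,j}w_iw_jZ_k(x_i,x_j)^2+O(\varepsilon).\label{s2}
\end{align}
Near any $x$ with $\delta(x)>0$, the left-hand sides are smooth functions of $(\varepsilon,\rho,x)$ up to $\varepsilon=0$, and
\begin{equation}\label{s3}
s_{k,1}=\sum_i\varphi_k(|x_i|,\varepsilon\rho_i)+\eta^2\sum_{i\ne j}w_iw_j\big(k^2G_kZ_k-kZ_k^2\big)(x_i,x_j)+O(\eta^2\varepsilon).
\end{equation}
\end{proposition}

\begin{proof}
Let $|\sigma-k|\le\frac23$ and $r_i=\varepsilon\rho_i$.

\medskip
\noindent$\bullet$ \emph{The boundary conditions.} Let $u$ be harmonic in $\Omega$ and smooth up to the boundary. Extend it to the cavities by solving the Dirichlet problem. Then $-\Delta u$ is a smooth density carried by $\Gamma_1\cup\dots\cup\Gamma_m$. So we can write, in a unique way,
\[
u=Y+\sum_{i=1}^m\int_\Sp G_k^\sigma(\cdot\,,x_i+r_i\omega)f_i(\omega)\,d\omega ,
\]
with $Y$ harmonic in the unit ball. Define $K:\mathcal H_k\to L^2(\Sp)^m$ by $(KY)_i(\omega)=Y(x_i+r_i\omega)$. By \eqref{EG}, we have $(\partial_\nu-\sigma)G_k^\sigma(\cdot\,,y')=-Z_k(\cdot\,,y')$ on $\Gamma_0$. Therefore $\partial_\nu u=\sigma u$ on $\Gamma_0$ if and only if
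\begin{equation}\label{outer}
Y\in\mathcal H_k\qquad\text{and}\qquad(k-\sigma)Y=K^*f .
\end{equation}

Put $\mathcal G_{ij}=G_k^\sigma$ for $i\ne j$, and $\mathcal G_{ii}=G_k^\sigma-E$. Let $\mathcal G$ be the operator on $L^2(\Sp)^m$ with kernel $\mathcal G_{ij}(x_i+r_i\omega,x_j+r_j\omega')$. Near $\Gamma_i$, the function $u$ is the sum of two terms. The first is harmonic across the $i$-th cavity, and its trace on $\Gamma_i$ is $(KY+\mathcal Gf)_i$. The second is the Newtonian potential of $f_i$. If $f_i$ is a spherical harmonic of degree $l$, this potential equals
\[
\frac{r_i^{\,l}}{(2l+n-2)\,t^{\,l+n-2}}\,f_i(\omega)\qquad\text{at the point }x_i+t\omega,\quad t\ge r_i .
\]
Since $\partial_\nu=-\partial_t$ on $\Gamma_i$, the conditions $\partial_\nu u=\sigma u$ on the cavities read
\begin{equation}\label{inner}
f=\tau(KY+\mathcal Gf),
\end{equation}
where $\tau$ multiplies the degree $l$ part of the $i$-th component by
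\[
r_i^{n-2}(2l+n-2)\,\frac{l+\sigma r_i}{l+n-2-\sigma r_i}.
\]

\noindent$\bullet$ \emph{The matrix $W$.} Write $\delta=\delta(x)$. We have
\[
|(G_k^\sigma-E)(y,y')|\le C\sum_l(1+l)^{n-3}(|y||y'|)^l\le C'(1-|y||y'|)^{2-n}.
\]
So $\mathcal G_{ij}=O(\delta^{2-n})$ on $B(x_i,\delta/4)\times B(x_j,\delta/4)$, where it is harmonic in each variable. By interior estimates, $\mathcal G:L^2\to H^1$ has norm $O(\delta^{2-n})$. Also, $\tau:H^1\to L^2$ has norm $O(\varepsilon^{n-2})$. Hence $\|\tau\mathcal G\|=O((\varepsilon/\delta)^{n-2})$, and \eqref{inner} has a unique solution $f$, which is smooth. By \eqref{outer}, the multiplicity of $\sigma$ as a Steklov eigenvalue is the dimension of the kernel of $\sigma-k+W(\sigma)$ on $\mathcal H_k$, where
\begin{equation}\label{W}
W(\sigma)=K^*\tau K+K^*\tau\,\mathcal G(I-\tau\mathcal G)^{-1}\tau K .
\end{equation}

The degree $l$ part of $(KY)_i$ is $O(\varepsilon^l)$. It equals $Y(x_i)$ for $l=0$ and it vanishes for $l>k$. Consequently, $\tau K$ and its transpose $K^*\tau$ are $O(\eta)$, and
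\[
\int_\Sp(\tau KY)_i\,d\omega=\eta\,\sigma w_iY(x_i)+O(\eta\varepsilon).
\]
The second term of \eqref{W} is $O(\eta^2\delta^{2-n})=O(\eta\varepsilon)$. Therefore, uniformly in $x$,
\begin{equation}\label{W1}
W(\sigma)Y=\eta\,\sigma\sum_iw_iY(x_i)Z_k(\cdot\,,x_i)+O(\eta\varepsilon).
\end{equation}
If $\delta$ is bounded below, then $\eta^{-1}W$ is smooth in $(\varepsilon,\rho,x)$ up to $\varepsilon=0$, and the kernel of $\mathcal G$ is $\mathcal G_{ij}(x_i,x_j)+O(\varepsilon)$. In that case the trace of the second term of \eqref{W} is
\begin{equation}\label{W2}
\eta^2\sigma^2\sum_{i,j}w_iw_j\,\mathcal G_{ij}(x_i,x_j)Z_k(x_i,x_j)+O(\eta^2\varepsilon).
\end{equation}

\noindent$\bullet$ \emph{The eigenvalues.} The matrix $W(\sigma)$ is holomorphic in $\sigma$, symmetric for real $\sigma$, and $O(\eta)$. So each ordered eigenvalue of $\sigma-k+W(\sigma)$ is strictly increasing on $[k-\frac12,k+\frac12]$, and it vanishes exactly once in the interior. This interval thus contains $N_k$ Steklov eigenvalues. By Rouch\'e's theorem, they are all the zeros of $\det(\sigma-k+W(\sigma))$ in the disc $|\sigma-k|<\frac12$, counted with multiplicity. It follows that
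\[
s_{k,p}=\frac{(-1)^{p+1}p}{2\pi\ii}\oint_{|\sigma-k|=1/2}(\sigma-k)^{p-1}\Tr\log\Big(I+\frac{W(\sigma)}{\sigma-k}\Big)\,d\sigma .
\]
Expanding the logarithm gives the smoothness assertion, together with
\[
s_{k,1}=\Tr W(k)-\tfrac12\,\partial_\sigma\Tr(W^2)(k)+O(\eta^3),\qquad s_{k,2}=\Tr\big(W(k)^2\big)+O(\eta^3).
\]
Now \eqref{s1} and \eqref{s2} follow from \eqref{W1}. For \eqref{s3} we use \eqref{W2} as well. By the case $m=1$ of the same computation, the terms that involve only the $i$-th cavity add up to $\varphi_k(|x_i|,r_i)+O(\eta^2\varepsilon)$.
\end{proof}

\subsection{The case of small cavities}

Let us call a sequence $(u_k)$ \emph{neutral} if $\limsup|u_k|^{1/k}=1$. We shall use the following fact, which is seen by isolating the largest $b_j$.
\begin{itemize}
\item[$(*)$] If $b_1,\dots,b_p>0$ are distinct, $p\ge1$, and the sequences $(u_{j,k})_k$ are neutral, then $\sum_jb_j^ku_{j,k}$ does not vanish for all $k$.
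\end{itemize}

\begin{lemma}\label{neutral}
Let $0<|t|<1$. The following sequences are neutral:
\begin{itemize}
\item[a)] $z_k(\tilde t\,)^2-z_k(t)^2$, for $\tilde t\in[-1,1]$ with $|\tilde t|\ne|t|$;
\item[b)] the sequence equal to $z_k(t)$ for odd $k$ and to $0$ for even $k$;
\item[c)] $z_k(t)z_k'(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
All three sequences grow at most polynomially. For fixed $\theta\in(0,\pi)$, Darboux's formula \cite[Theorem 8.21.8]{Sze} gives
\begin{align*}
z_k(\cos\theta)&=C_n\,(k/\sin\theta)^{n/2-1}\big(\cos(k\theta+\phi)+O(1/k)\big),\\
z_k'(\cos\theta)&=C_n\,(k/\sin\theta)^{n/2}\big(\sin(k\theta+\phi)+O(1/k)\big),
\end{align*}
with $C_n>0$ and $\phi=\frac{n-2}2(\theta-\frac\pi2)$. The Ces\`aro means of $k^{2-n}z_k(\cos\theta)^2$ therefore tend to $\frac12C_n^2(\sin\theta)^{2-n}$, while $k^{2-n}z_k(\pm1)^2\to\infty$. This proves a). If $t=\cos\theta$, then $2\theta\notin\pi\Z$. So $\cos(k\theta+\phi)$ does not tend to zero along odd $k$, and $\sin(2k\theta+2\phi)$ does not tend to zero. This proves b) and c).
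\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, part 1]
Suppose that the statement is false. By Theorem \ref{thmA}, there is a sequence of pairs of isospectral, non-congruent domains
\[
\Omega(x,\varepsilon\rho),\qquad\Omega(\tilde x,\varepsilon\tilde\rho),
\]
where $\varepsilon\to0$, $(x,\rho)\in\mathcal K$, and $\tilde\rho$ is a permutation of $\rho$. We omit the index of the sequence and pass to subsequences freely. Let $a$, $\tilde a$, $w^*$, $\tilde w^*$ be the limits of $x$, $\tilde x$, $w$, $\tilde w$. The points $a_i$ are in general position. For the moment, the $\tilde a_i$ are arbitrary points of the closed unit ball.

By Proposition \ref{theta} c), the common value of $\Theta$ is bounded. By Proposition \ref{theta} b), the second domain satisfies $c(\tilde L_{ij})=O(\varepsilon)$ for all $i\neq j$, so $\tilde L_{ij}\to\infty$. In view of \eqref{L}, this means that $\delta(\tilde x)/\varepsilon\to\infty$. Thus \eqref{s1} and \eqref{s2} apply to both domains.

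\medskip
\noindent$\bullet$ \emph{The first order.} Passing to the limit in \eqref{s1}, we get
\[
\sum_i\tilde w_i^*|\tilde a_i|^{2k}=\sum_iw_i^*|a_i|^{2k}\qquad(k\ge1).
\]
The $m$ numbers $|a_i|$ are distinct and nonzero. After relabelling the cavities of the second domain, we therefore have $|\tilde a_i|=|a_i|$ and $\tilde w_i^*=w_i^*$. In particular, $\delta(\tilde a)>0$.

Let $t_{ij}$ be the cosine of the angle between $a_i$ and $a_j$, and define $\tilde t_{ij}$ in the same way. From \eqref{s2} we get
\[
\sum_{i<j}w_i^*w_j^*(|a_i||a_j|)^{2k}\big(z_k(\tilde t_{ij})^2-z_k(t_{ij})^2\big)=0\qquad(k\ge1).
\]
By $(*)$ and Lemma \ref{neutral} a), $\tilde t_{ij}=\pm t_{ij}$ for every pair.

\medskip
\noindent$\bullet$ \emph{The signs.} The map
\[
(\rho_i,|x_i|)_{1\le i\le m}\ \longmapsto\ \Big(\eta^{-1}\sum_i\varphi_k(|x_i|,\varepsilon\rho_i)\Big)_{1\le k\le2m}
\]
depends smoothly on $\varepsilon$, and for $\varepsilon=0$ it is given by \eqref{s1}. Its differential at the limit point is invertible. Indeed, a sequence $\sum_i(b_i+kc_i)|a_i|^{2k}$ satisfies a linear recurrence of order $2m$, so it vanishes for $1\le k\le 2m$ only if all the $b_i$ and $c_i$ are zero. By \eqref{s3}, the values of this map for our two domains differ by $O(\eta)$. Hence $(\tilde\rho_i-\rho_i)/\eta$ and $(|\tilde x_i|-|x_i|)/\eta$ are bounded, and we may assume that they converge.

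Now subtract the two expansions \eqref{s3}, divide by $\eta^2$ and pass to the limit. The terms $Z_k^2$ cancel. We obtain numbers $b_i,c_i$ such that, for every $k\ge1$,
\[
z_k(1)\sum_i(b_i+kc_i)|a_i|^{2k}+2k\sum_{i<j}w_i^*w_j^*\Big[(G_kZ_k)(\tilde a_i,\tilde a_j)-(G_kZ_k)(a_i,a_j)\Big]=0 .
\]
If $\tilde t_{ij}=t_{ij}$, the bracket vanishes by rotation invariance. If $\tilde t_{ij}=-t_{ij}$ and $k$ is odd, it equals
\[
-(|a_i||a_j|)^k\,z_k(t_{ij})\big(G_k(a_i,-a_j)+G_k(a_i,a_j)\big).
\]
By dominated convergence, the last factor tends to $G(a_i,-a_j)+G(a_i,a_j)>0$ as $k\to\infty$. The numbers $|a_i||a_j|$, $i\le j$, are distinct. So $(*)$, applied along odd $k$, and Lemma \ref{neutral} b) show that the second case never occurs. Thus $a$ and $\tilde a$ have the same Gram matrix.

\medskip
\noindent$\bullet$ \emph{Local uniqueness.} Put $D=|\tilde\rho-\rho|+|\Gram(\tilde x)-\Gram(x)|$. Then $D\to0$, and $D>0$ because the domains are not congruent. Since $a$ has maximal rank, the Gram--Schmidt process brings $x$ and $\tilde x$, by orthogonal maps, to a normal form that is a smooth function of the Gram matrix. So we may assume that $|\tilde x-x|=O(D)$.

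The remainders in \eqref{s1} and \eqref{s2} are $\varepsilon$ times smooth functions. Hence the leading terms for the two domains differ by $O(\varepsilon D)$. These terms are smooth functions of the $w_i$, the $|x_i|$ and the cosines of the angles, which are smooth coordinates for $(\rho,\Gram(x))$. Dividing by $D$ and passing to the limit, we find real numbers $b_i$, $c_i$, $e_{ij}$, not all zero, which are the variations of these coordinates and which annihilate the differential of every leading term.

From \eqref{s1}, we get $\sum_i(b_i+2kw_i^*c_i/|a_i|)|a_i|^{2k}=0$ for all $k\ge1$, so $b_i=c_i=0$. Then \eqref{s2} gives
\[
\sum_{i<j}e_{ij}\,w_i^*w_j^*(|a_i||a_j|)^{2k}z_k(t_{ij})z_k'(t_{ij})=0\qquad(k\ge1).
\]
By $(*)$ and Lemma \ref{neutral} c), all the $e_{ij}$ vanish. This is a contradiction.
\end{proof}

\subsection{The case of arbitrary radii}

For integers $p\ge n$, we define on $X_m$ the functions
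\[
F_p(x,r)=\sum_j(1+\lambda_j)^{-p}.
\]
Knowing all of them is equivalent to knowing the Steklov spectrum. The set $X_m$ is connected, as one sees by shrinking the cavities before moving them.

\begin{lemma}\label{analytic}
The functions $F_p$ are real analytic. Every isospectral set, that is, every common level set of all the $F_p$, is a compact subset of $X_m$.
\end{lemma}

\begin{proof}
Identify each $\Gamma_i$ with $\Sp$ by $\omega\mapsto x_i+r_i\omega$. Let $V:L^2(\Sp)^{m+1}\to H^1(\Sp)^{m+1}$ give the boundary values of a single layer potential on $\partial\Omega$, and let $V'$ give its normal derivative from the side of $\Omega$. Since $n\ge3$, $V$ is invertible, and $\Lambda_\Omega=V'V^{-1}$. The diagonal blocks of $V$ and $V'$ are fixed operators times powers of $r_i$. The other blocks have kernels that are analytic in all the variables. So $(I+\Lambda_\Omega)^{-1}:L^2\to H^1$ depends analytically on $(x,r)$. The inclusion $H^1\subset L^2$ lies in the Schatten class of order $p$ for $p>d$, so $F_p$ is analytic.

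On an isospectral set, the radii are fixed up to order and $\Theta$ is constant. By Proposition \ref{theta} b), the $L_{ij}$ are bounded below by a positive constant. Hence so are the distances between the spheres $\Gamma_i$, and compactness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}, part 2]
The group $O(n)$ acts on $X_m$ and preserves every $F_p$. Let $X_{m,q}$ be the submanifold on which the centres span a space of dimension $q$. The orbits in $X_{m,q}$ have codimension
\[
\kappa_q=m+qm-\tfrac12q(q-1)
\]
in $X_{m,q}$. This number is strictly increasing for $0\le q\le q_0:=\min(m,n)$. The set $X_{m,q_0}$ is open and dense.

Let $\kappa$ be the largest number of differentials $dF_p$ that are independent at some point, and let $F:X_m\to\R^\kappa$ be formed by $\kappa$ such functions. By analyticity and connectedness, $F$ is a submersion almost everywhere. By part 1, some nonempty open subset of $X_{m,q_0}$ consists of spectrally determined domains. Choose a point in it where $F$ is a submersion. By the maximality of $\kappa$, every $F_p$ is constant on the local fibre of $F$ through that point. This fibre is therefore contained in finitely many orbits, one for each labelling of the cavities. It also contains an open piece of an orbit. Hence $\kappa=\kappa_{q_0}$.

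For $q<q_0$, the restriction of $F$ to $X_{m,q}$ has rank at most $\kappa_q<\kappa$. By Sard's theorem, the images $F(X_{m,q})$, $q<q_0$, and the critical values of $F$ together form a null set $\mathcal N\subset\R^\kappa$. Since $F$ is a submersion almost everywhere, $F^{-1}(\mathcal N)$ is a null set too.

Let $(x,r)\notin F^{-1}(\mathcal N)$. The fibre of $F$ through $(x,r)$ is a submanifold of $X_{m,q_0}$ of codimension $\kappa_{q_0}$, so each orbit in it is open in it. The isospectral set of $(x,r)$ is a union of such orbits, and it is compact by Lemma \ref{analytic}. It thus consists of finitely many orbits. By Theorem \ref{thmA}, every domain isospectral to $\Omega(x,r)$ is congruent to a member of one of them.
\end{proof}

\end{document}
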